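\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

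\title{Curves with a large simple automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The GK curve and the Deligne-Lusztig curves owe their many automorphisms to simple groups of twisted rank one. We show that all but finitely many non-abelian finite simple groups break the Hurwitz bound in some characteristic, and we determine by how much, up to constants in the exponent. The families admitting actions with $|G|\ge g^{1+\varepsilon}$ are exactly those of Lie type and bounded rank. In a fixed characteristic $p$, we prove a linear bound $|G|\le C(g-1)$ for all finite groups of bounded sectional $p$-rank, and show that no family of simple groups of unbounded sectional $p$-rank satisfies such a bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of automorphisms of a curve of genus $g\ge 2$. In characteristic zero, $G$ obeys the Hurwitz bound
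$$|G|\le 84(g-1).$$
In characteristic $p>0$ its order can be about $16g^4$ \cite{Sti}. An account of the subject is given in \cite[Chapter 11]{HKT}.

Curves far above the Hurwitz bound are the main source of maximal curves over finite fields, because a large group has many subgroups and hence gives many quotient curves. This applies to the Hermitian, Suzuki and Ree curves, and to the GK curve \cite{GK}, whose quotients were studied by Fanali and Giulietti \cite{FG}. All four examples are built on a simple group of Lie type of twisted rank one. Classification results are available when the group is very large. Henn \cite{Henn} listed the curves with at least $8g^3$ automorphisms. Ma and Wang \cite{MW} showed that for $q\ge125$ an $\F_{q^2}$-maximal curve with $N$ rational points and more than $\sqrt q\,N$ automorphisms is a quotient of the Hermitian curve or of the GK curve.

This leads to the question of which simple groups can break the Hurwitz bound at all, and by how much. In characteristic zero, the groups attaining the bound include the large alternating groups \cite{Con} and many classical groups of large rank \cite{LTW}. In characteristic $p$, explicit covers are known for various alternating and classical groups, notably from Abhyankar's equations \cite{Abh}; see also \cite{GKT} for $\PGL(3,q)$. Nori \cite{Nori} used the Lang map to realize groups of Lie type by unramified covers of the affine line. To our knowledge, the question has not been answered for simple groups in general.

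In this paper we answer it up to constants in the exponents. Write $h_p(G)$ for the largest value of $|G|/(g-1)$ in characteristic $p$. For alternating groups we prove
$$\frac{\sqrt n}{8p}\le h_p(A_n)\le n^7,$$
and for every simple group $G$ of Lie type of rank $r$ over $\F_q$, with $q$ a power of $p$,
$$\frac{q^{r/16}}{200}\le h_p(G)\le q^{31r},$$
see Theorems \ref{upper}, \ref{thmA}, \ref{thmC} and \ref{thmD}. The upper bounds are elementary and hold in every characteristic; the main work lies in constructing the curves. It follows that only finitely many non-abelian simple groups obey the Hurwitz bound in all characteristics. It also follows that growth of the form $|G|\ge g^{1+\varepsilon}$, as shown by the GK curve, occurs for every fixed Lie type, including $E_8$, and for no family of alternating groups or of growing rank (Corollary \ref{main1}).

For fixed $p$ there is an exact criterion. A sequence of non-abelian simple groups satisfies $h_p(G)\to\infty$ if and only if its sectional $p$-rank tends to infinity (Theorem \ref{main2}). One half of this is a Hurwitz bound for arbitrary finite groups, with a constant depending only on $p$ and on that rank (Theorem \ref{rank}). For the other half we show that classical groups of large rank break the Hurwitz bound also outside their defining characteristic (Theorem \ref{thmB}).

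Several of our tools are taken from earlier work. The discrete groups of Proposition \ref{amalgam} belong to the class studied in \cite{CKK}. Lemma \ref{different} follows Fontaine's method \cite{Fon}. Proposition \ref{lang} combines Nori's idea with a degeneration of the kind used in patching \cite{Har}, and then divides by a large torus. The device of perturbing permutation matrices comes from \cite{LTW}.

The exponents above are not claimed to be optimal. Nor are our curves claimed to be maximal, and the problem of the genus spectrum of maximal curves is not settled here.

\section{Simple groups and the Hurwitz ratio}\label{notation}

From now on $p$ is a prime. A curve is projective, irreducible and non-singular over an algebraically closed field, and groups act faithfully on curves. For a finite group $G$, let $h_p(G)$ be the maximum of $|G|/(g-1)$ over all actions of $G$ on curves of genus $g\ge2$ in characteristic $p$. By specialization, the maximum is attained over $\overline{\F}_p$.

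\begin{theorem}[\cite{Mum}, see also \cite{GvP}]\label{mumford}
Let $K$ be a local field of characteristic $p$, and let $\Lambda$ be a discrete subgroup of $\PGL(2,K)$ which is free of rank $g\ge2$. If $\Gamma\le\PGL(2,K)$ contains $\Lambda$ as a normal subgroup, then $\Gamma/\Lambda$ acts on an ordinary curve of genus $g$ over $\overline K$.
\end{theorem}

Taking $\Gamma$ discrete and free of rank two shows that
\begin{equation}\label{trivial}
h_p(G)\ge1\quad\text{for every $2$-generated group $G$.}
\end{equation}
This applies to the alternating groups and, by \cite{Ste}, to the simple groups of Lie type.

Our reference for the latter is \cite{GLS}. Such a group is $G=\hat G/Z(\hat G)$, where $\hat G=\bG^F$, the algebraic group $\bG$ is simple and simply connected, and $F$ is a Steinberg endomorphism. The rank $r$ of $G$ is the rank of $\bG$. The parameter $q$ is such that $F$ is a Frobenius map over $\F_q$, except for the Suzuki and Ree groups, where $F^2$ is. The unipotent radicals of two opposite proper parabolic subgroups of $\hat G$ generate $\hat G$, since they generate a non-central normal subgroup.

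We will construct curves in characteristic $p$ for the following simple groups.
\begin{itemize}
\item[(A)] Alternating groups.
\item[(B)] Classical groups over a field of any characteristic.
\item[(C)] Groups of Lie type in characteristic $p$ with $r\le8$.
\item[(D)] Groups of Lie type in characteristic $p$ with $r\ge9$. These are classical.
\end{itemize}
First we record the upper bounds.

\begin{lemma}\label{section}
Let $G$ act on a curve $\cX$ of genus $g$, and let $H\trianglelefteq N\le G$. Assume that $N/H$ has a non-abelian composition factor which is not isomorphic to any $\PSL(2,q')$. Then $g-1\ge|H|$.
\end{lemma}
\begin{proof}
The group $N/H$ acts on $\cX/H$. Finite groups acting on a curve of genus one are solvable. By Dickson's classification, a finite group acting on the line has only groups $\PSL(2,q')$ as non-abelian composition factors. So $\cX/H$ has genus at least two, and the Hurwitz formula gives the claim.
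\end{proof}

\begin{theorem}\label{upper}
For every $p$ we have $h_p(A_n)\le n^7$, and $h_p(G)\le q^{31r}$ for every simple group $G$ of Lie type.
\end{theorem}
\begin{proof}
For $n\le6$ we have $|A_n|\le n^7$, and for $r\le8$ we have $|G|\le q^{\dim\bG}\le q^{31r}$. For $n\ge7$, apply Lemma \ref{section} to the pointwise and setwise stabilizers of seven points. For $r\ge9$, let $V$ be the natural module, and apply the lemma to the images in $G$ of the pointwise and setwise stabilizers of a totally singular $4$-space (any $4$-space in the linear case). Then $N/H$ has a composition factor $\PSL(4,q)$ or $\PSL(4,q^2)$, so $h_p(G)\le[G:H]\le|V|^4\le q^{8r+8}$.
\end{proof}

\section{Preliminary results}

This section gives two ways of producing a curve from two $p$-subgroups that generate a group and a cyclic group that normalizes both. In each of them, $|G|/(g-1)$ grows with the order of the cyclic group.

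\subsection{Elementary abelian subgroups}

\begin{proposition}\label{amalgam}
Let $s\ge4$ be a power of $p$. Let a finite group $G$ be generated by subgroups $P_1,P_2,C$, where $P_1,P_2$ are non-zero $\F_s$-vector spaces and $C$ is identified with a subgroup of $\F_s^*$. Assume that conjugation by $c\in C$ is multiplication by $c$ on $P_1$ and by $c^{-1}$ on $P_2$. Then $G$ acts on an ordinary curve in characteristic $p$ of genus $g\ge2$, with
$$g-1=\frac{|G|}{|C|}\Bigl(1-\frac1{|P_1|}-\frac1{|P_2|}\Bigr).$$
In particular, $h_p(G)>|C|$.
\end{proposition}
\begin{proof}
Embed $P_1$ and $P_2$ as $\F_s$-subspaces in a finite field $\F$, and put $K=\F((t))$. Let $\Gamma\le\PGL(2,K)$ be generated by the maps
$$z\mapsto z+a,\qquad z\mapsto\frac{z}{1+bz/t},\qquad z\mapsto cz\qquad(a\in P_1,\ b\in P_2,\ c\in C).$$
It lies in $\PGL(2,\F[t^{-1}])$, so it is discrete. Over $\overline K$, a non-trivial element of $P_1$ maps $\{|z|<1\}$ into $\{|z|=1\}$, and a non-trivial element of $P_2$ maps $\{|z|>|t|\}$ into $\{|z|=|t|\}$. Hence every non-empty reduced word in $P_1$ and $P_2$ moves the annulus $|t|<|z|<1$ off itself, while $C$ preserves it. Therefore
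$$\Gamma=(P_1*P_2)\rtimes C=P_1C*_CP_2C.$$
The natural surjection $\Gamma\to G$ is injective on both factors of the amalgam. So its kernel is free, and multiplicativity of the Euler characteristic gives the stated value for its rank $g$. Now apply Theorem \ref{mumford}.
\end{proof}

\subsection{A bound for the different}

For a vector or matrix $y$, let $y^{(q)}$ be obtained by raising each entry to the $q$-th power. The bound below depends neither on $q$ nor on the size of the matrix.

\begin{lemma}\label{different}
Let $\K$ be algebraically closed of characteristic $p$, let $K=\K((\pi))$, and normalize the valuation of $\overline K$ by $v(\pi)=1$. Let $q$ be a power of $p$, let $m\ge1$ be an integer, and let $\Phi\in\GL(N,K)$ be such that $\pi^m\Phi$ and $\pi^m\Phi^{-1}$ are integral. Let $L/K$ be generated by the entries of all row vectors $y$ with $y^{(q)}=y\Phi$. Then the different of $L/K$ has valuation at most $4m+2$.
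\end{lemma}
\begin{proof}
Put $K'=K(\pi^{1/(q-1)})$, $L'=LK'$ and $a=4m+1$. The different of the tame extension $K'/K$ has valuation less than $1$. So it is enough to show that the different of $L'/K'$ has valuation at most $a$.

With $z=\pi^{m/(q-1)}y$ and $\Psi=\pi^m\Phi$, the equation becomes
\begin{equation}\label{frob}
z^{(q)}=z\Psi,
\end{equation}
where $\Psi$ and $\pi^{2m}\Psi^{-1}$ are integral. Its solutions form a finite additive group. A non-zero solution satisfies $qv(z)\ge v(z)\ge qv(z)-2m$, so $0\le v(z)\le2m$. Thus the solutions are integral and pairwise incongruent modulo $\pi^{2m+1}$.

Let $E/K'$ be finite, and let $z_0\in\mathcal O_E^N$ be such that $\eta=z_0^{(q)}-z_0\Psi$ is divisible by $\pi^a$. The map $w\mapsto(w^{(q)}+\eta)\Psi^{-1}$ is a contraction of $\pi^{2m+1}\mathcal O_E^N$. Its fixed point $w$ gives a solution $z_0+w$ of \eqref{frob} over $E$, congruent to $z_0$ modulo $\pi^{2m+1}$.

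Let $f$ be the Eisenstein polynomial over $K'$ of a uniformizer $\varpi$ of $L'$, and assume that $v(f'(\varpi))>a$. Then $f_1=f+\pi^aT$ is Eisenstein of the same degree. Let $E=K'(\varpi_1)$ with $f_1(\varpi_1)=0$. We have $\mathcal O_{L'}/\pi^a\cong\mathcal O_E/\pi^a$ as $\mathcal O_{K'}$-algebras. By the previous paragraph, each solution of \eqref{frob} gives a solution over $E$, and distinct solutions give distinct ones. So all solutions lie in $E$, and $E=L'$ by comparing degrees.

On the other hand, the non-zero terms of $f'(\varpi)$ have pairwise distinct valuations, and the terms of $f'(\varpi_1)$ have these same valuations. Hence $v(f'(\varpi_1))>a$, and $v(f_1'(\varpi_1))=a$. Thus $E/K'$ and $L'/K'$ have distinct differents, a contradiction.
\end{proof}

\subsection{Unipotent radicals}\label{radicals}

Let $G$ be a simple group of Lie type in characteristic $p$, with $\bG$ defined over $k=\overline{\F}_p$. Let $\bU^+,\bU^-$ be the unipotent radicals of two opposite $F$-stable proper parabolic subgroups. Let $\bT$ be any $F$-stable maximal torus of their common Levi subgroup, and let $x_\alpha:\mathbb G_a\to\bG$ be the root subgroups of $\bT$.

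The level of a root of $\bU^+$ is the sum of its coefficients at the simple roots outside the Levi subgroup. Let $\bU^+_2$ be the product of the root subgroups of level at least two, and define $\bU_2^-$ in the same way. These groups are $F$-stable, and $F$ permutes the root subgroups of level one. We make two assumptions.
\begin{itemize}
\item[(i)] The derived group of $U^\pm=(\bU^\pm)^F$ is $(\bU_2^\pm)^F$.
\item[(ii)] There are a subgroup $C\le\bT^F$ and a set $\Sigma$ of representatives for the $F$-orbits on the roots of level one, such that all $\alpha\in\Sigma$ restrict to the same character $\chi$ of $C$.
\end{itemize}
Let $e$ be the order of $\chi$. Put $m=\lfloor6|\Sigma|(1+\sqrt{3q})\rfloor$ for the Suzuki and Ree groups, and $m=6|\Sigma|$ otherwise.

\begin{proposition}\label{lang}
Under assumptions {\rm(i)} and {\rm(ii)}, the group $G$ acts on a curve in characteristic $p$ whose genus satisfies
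$$g-1\le\frac{(4m+1)\,|G|}{e}.$$
\end{proposition}
\begin{proof}
For constants $\lambda_\alpha\in k^*$ to be chosen, and a fixed ordering of $\Sigma$, put
$$u^\pm(x)=\prod_{\alpha\in\Sigma}x_{\pm\alpha}(\lambda_\alpha x).$$
By (ii), $c\,u^\pm(x)c^{-1}=u^\pm(\chi(c)^{\pm1}x)$ for $c\in C$.

\emph{Step 1: two covers of the affine line.} By the Lang-Steinberg theorem,
$$\cY^\pm=\{(y,x)\in\bU^\pm\times\Af^1: y^{-1}F(y)=u^\pm(x)\}$$
is a $U^\pm$-torsor over $\Af^1$. Its quotient by $(\bU_2^\pm)^F$ is the corresponding torsor for $\bU^\pm/\bU_2^\pm$, which is the direct product of the root subgroups of level $\pm1$. Rescale the parametrizations so that, along each orbit, $F$ maps each coordinate to a $p$-power in the next one. Eliminating all but one coordinate in each orbit, the quotient torsor is given by
$$y_\alpha^{Q_\alpha}-y_\alpha=\lambda_\alpha x\qquad(\alpha\in\Sigma)$$
for certain powers $Q_\alpha>1$ of $p$. Choose the $\lambda_\alpha$ so that the sum of the $\F_p$-spaces $\lambda_\alpha\F_{Q_\alpha}$ in $k$ is direct. Then this torsor is connected, by Artin-Schreier theory. By (i), the stabilizer of a component of $\cY^\pm$ maps onto the abelianization of the $p$-group $U^\pm$, so it equals $U^\pm$. Hence $\cY^\pm$ is connected.

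\emph{Step 2: a connected cover with group $\hat G$.} Consider the $\hat G$-torsor
$$\cZ=\{(y,x_1,x_2)\in\bG\times\Af^2: y^{-1}F(y)=u^+(x_1)u^-(x_2)\}$$
over $\Af^2$, with $\hat G$ acting on $y$ from the left. Put $t=x_1x_2$, and let $\cZ_0$ be the fibre $t=0$. The connected component of $\cZ_0$ through $(1,0,0)$ contains $\cY^+$ and $\cY^-$. Its stabilizer therefore contains $\langle U^+,U^-\rangle=\hat G$. So $\cZ_0$ is connected, and the smooth surface $\cZ$ is irreducible.

Let $E$ be the algebraic closure of $k(t)$ in $k(\cZ)$, and let $B$ be the normalization of the affine $t$-line in $E$. The fixed field of $\hat G$ in $E$ is $k(t)$, so $\hat G$ is transitive on the points of $B$ over $0$. The equivariant morphism $\cZ\to B$ sends $\cZ_0$ to a single point, which is thus the only point over $0$. That point is unramified because $\cZ_0$ is reduced. Hence $E=k(t)$.

It follows that the generic fibre of $t$ is geometrically irreducible. Let $\cY$ be its non-singular projective model over $\K=\overline{k(t)}$. This curve is a Galois cover of the $x$-line with group $\hat G$, unramified outside $0$ and $\infty$, and given by
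$$y^{-1}F(y)=\varphi(x),\qquad\varphi(x)=u^+(x)\,u^-(t/x).$$

\emph{Step 3: the genus of $\cY$.} Let $\rho$ be the direct sum of the fundamental irreducible representations of $\bG$. It is injective on points, and its weights $\mu$ satisfy $|\langle\mu,\alpha^\vee\rangle|\le6$ for all roots $\alpha$. After restriction of scalars, which preserves both properties, we may assume that $\rho$ is defined over $\F_q$. Each $\rho(x_\alpha(a))$ is a polynomial of degree at most $6$ in $a$.

If $F$ is a Frobenius map, then $\rho(y)^{(q)}=\rho(y)\Phi$ with $\Phi=\rho(\varphi)$. For the Suzuki and Ree groups the same holds with $\Phi=\rho(\varphi F(\varphi))$, and here $F$ raises root parameters to powers not exceeding $\sqrt{3q}$. In both cases $\Phi$ and $\Phi^{-1}$ have poles of order at most $m$ at $0$ and $\infty$. The entries of $\rho(y)$ generate $\K(\cY)$ over $\K(x)$, since $\hat G$ acts faithfully on them. Lemma \ref{different} and the Hurwitz formula give
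$$2g(\cY)-2\le|\hat G|\bigl(-2+2(4m+2)\bigr)=(8m+2)|\hat G|.$$

\emph{Step 4: the quotient curve.} Each $c\in C$ defines an automorphism
$$(y,x)\mapsto(yc^{-1},\chi(c)x)$$
of $\cY$, which commutes with $\hat G$. Let $N\le\Aut(\cY)$ be generated by these automorphisms and $Z(\hat G)$. It acts on $x$ through a group of order $e$, with kernel $N\cap\hat G=Z(\hat G)$. Therefore $|N|=e|Z(\hat G)|$, and $G$ acts faithfully on $\cY/N$. The genus $g$ of this curve satisfies $|N|(2g-2)\le2g(\cY)-2$, which is the claim.
\end{proof}

\section{Curves with a group of type (A)}\label{secA}

Let $s\ge4$ be a power of $p$. Let $\F_s^*$ act on a finite set so that every orbit is a fixed point or a regular orbit. A \emph{block} is the union of one fixed point, its origin, with either $1$ or $s+1$ regular orbits. A block $B$ can be identified with $\F_s$ or $\F_s^2$ so that $c\in\F_s^*$ acts as multiplication by $c$, and also so that it acts as multiplication by $c^{-1}$. We fix one identification, and call $B$ \emph{positive} or \emph{negative} accordingly.

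Let $T_B$ be the group of translations of $B$, acting trivially outside $B$. Its elements are even permutations.

If two sets of size at least three meet, their alternating groups generate the alternating group of their union. This has two consequences.
\begin{itemize}
\item[(a)] If $B\cap B'=\{o\}$, then $\langle T_B,T_{B'}\rangle=\Alt(B\cup B')$. Indeed, the commutator of non-trivial elements $\alpha\in T_B$ and $\beta\in T_{B'}$ is a $3$-cycle on $\{o,\alpha(o),\beta(o)\}$.
\item[(b)] If $|\Delta|\ge3$ and $\Delta$ meets $B$ without being contained in it, then $\langle\Alt(\Delta),T_B\rangle=\Alt(\Delta\cup B)$. Indeed, the $T_B$-translates of $\Delta$ have a common point and cover $\Delta\cup B$.
\end{itemize}

\begin{lemma}\label{blocks}
Let $n\ge4s^2$. There are an action of $\F_s^*$ on $n$ points, a family of disjoint positive blocks and a family of disjoint negative blocks, such that the groups $T_B$ together generate $A_n$. Moreover, at least $s$ fixed points and $s$ regular orbits lie in no positive block.
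\end{lemma}
\begin{proof}
Write $n=3s^2+(a-3)s+b$ with $a\ge3$ and $s\le b<2s$. Take disjoint positive blocks $B_1,\dots,B_a$ with origins $o_1,\dots,o_a$, the first two of size $s^2$ and the others of size $s$. Add $s$ regular orbits and $b$ fixed points. This gives $n$ points.

For $i<a$ choose a regular orbit $\Omega_i\subset B_i$. The negative blocks are the following:
\begin{itemize}
\item the union $B'$ of $\{o_2\}$, $\Omega_1$ and the $s$ added regular orbits;
\item the sets $\{o_{i+1}\}\cup\Omega_i$ for $2\le i<a$;
\item for each added fixed point, its union with one of the $2s$ unused regular orbits in $B_1\cup B_2$, different points receiving different orbits.
\end{itemize}
Since $B_2\cap B'=\{o_2\}$, the group generated contains $\Alt(B_2\cup B')$ by (a). The set $B_2\cup B'$ is larger than any block, and the blocks form a connected covering. Repeated use of (b) gives $A_n$.
\end{proof}

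Let $P_1$ be the direct product of the groups $T_B$ over the positive blocks, and $P_2$ the product over the negative blocks. Let $C$ be the group of squares in $\F_s^*$, which acts by even permutations. Then $P_1,P_2,C$ satisfy the hypotheses of Proposition \ref{amalgam} in $A_n$. This proves the first assertion of the next theorem.

\begin{theorem}\label{thmA}
If $s\ge4$ is a power of $p$ and $n\ge4s^2$, then $A_n$ acts on an ordinary curve of genus $g\ge2$ in characteristic $p$ with $|A_n|>\frac{s-1}2(g-1)$. For every $n\ge5$,
$$h_p(A_n)\ge\frac{\sqrt n}{8p}.$$
\end{theorem}
\begin{proof}
For the second assertion, take the largest power $s\ge1$ of $p$ with $4s^2\le n$. Then $s/4>\sqrt n/(8p)$. Use the first assertion if $s\ge4$, and \eqref{trivial} otherwise.
\end{proof}

\section{Curves with a group of type (B)}

In this section $\tilde G$ is one of $\SL(V)$, $\Sp(V)$, $\SU(V)$, $\Omega(V)$ over any finite field, and $G$ is its simple quotient. Odd-dimensional orthogonal groups in characteristic two are treated as symplectic groups. Write
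$$V=V_0\oplus V_1\oplus\dots\oplus V_n.$$
In the linear case $V_0=0$ and $V_i=\langle e_i\rangle$. In the other cases the sum is orthogonal, $V_i=\langle e_i,f_i\rangle$ is a hyperbolic plane for $i\ge1$, and $V_0$ is anisotropic of dimension at most two. So $n$ is the dimension or the Witt index. We assume $n\ge20$.

The group $A_n$ permutes $V_1,\dots,V_n$ and fixes $V_0$ pointwise. Being perfect, it lies in $\tilde G$. For a set $I$ of positive indices, put $V_I=\bigoplus_{i\in I}V_i$.

\begin{lemma}\label{twoalt}
Let $O\subset\{1,\dots,n\}$ have $12$ elements. There is $w\in\GL(V)$, normalizing $\tilde G$ and commuting with every permutation that fixes $O$ pointwise, such that $\tilde G=\langle A_n,wA_nw^{-1}\rangle$.
\end{lemma}
\begin{proof}
For an ordered $5$-tuple $I$ of distinct indices, let $S_I\le\tilde G$ be the group $\SL$, $\Sp$, $\SU$ or $\Omega$ of $V_I$. These groups are copies of a single quasisimple group $S$. By \cite{Ste}, $S$ has two generators $x_1,x_2$, and we write $x_j(I)$ for their copies in $S_I$.

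Split $O$ into $5$-tuples $O_1,O_2$ and a pair $O_3$. If $V_0=0$, put $w_3=1$. Otherwise $V_{O_3}$ contains a subspace $V_0'$ isometric to $V_0$. In that case let $w_3$ be an isometry interchanging $V_0$ and $V_0'$ and fixing $(V_0\oplus V_0')^\perp$ pointwise. Put
$$w=x_1(O_1)\,x_2(O_2)\,w_3,\qquad H=\langle A_n,wA_nw^{-1}\rangle.$$

Let $j\in\{1,2\}$. Choose $\sigma\in A_n$ fixing $O\setminus O_j$ pointwise and carrying $O_j$ to a tuple $J$ outside $O$. Then $w\sigma w^{-1}\sigma^{-1}=x_j(O_j)x_j(J)^{-1}$. Conjugating by $A_n$, we find that $x_j(I)x_j(J)^{-1}\in H$ for all disjoint tuples $I,J$.

Now take disjoint tuples $I,J,J'$. Both $H\cap(S_I\times S_J)$ and $H\cap(S_I\times S_{J'})$ project onto $S_I$. Commutators between them generate $[S_I,S_I]=S_I$, so $S_I\le H$. The groups $S_I$ contain all the standard root subgroups of the classical group $G_0$ of $V_1\oplus\dots\oplus V_n$. Hence $G_0\le H$, and we are done if $V_0=0$.

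Let $V_0\ne0$. Since $x_1(O_1)x_2(O_2)\in H$, we have $w_3A_nw_3^{-1}\le H$. If $I$ avoids $O_3$, then $w_3$ centralizes $S_I$, and $\langle A_n,S_I\rangle=G_0$. So $H$ also contains $G_0'=w_3G_0w_3^{-1}$, the classical group of $V_0'^{\perp}$.

Fix $i\notin O_3$, and let $R$ be the unipotent radical of the stabilizer of $\langle e_i\rangle$ in $\tilde G$. It maps onto $W=\langle e_i,f_i\rangle^\perp$ with kernel contained in $G_0$. The images of $R\cap G_0$ and $R\cap G_0'$ are $W\cap V_0^\perp$ and $W\cap V_0'^\perp$, and these span $W$. Hence $R\le H$. The same holds for the opposite radical, attached to $\langle f_i\rangle$, so $H=\tilde G$.
\end{proof}

\begin{theorem}\label{thmB}
Let $s\ge12$ be a power of $p$ and let $n\ge4s^2$. Then $G$ acts on an ordinary curve of genus $g\ge2$ in characteristic $p$ with $|G|>\frac{s-1}2(g-1)$.
\end{theorem}
\begin{proof}
Take $P_1,P_2,C\le A_n$ as in Section \ref{secA}. By Lemma \ref{blocks}, we can form $12$ further positive blocks of size $s$, disjoint from each other and from the old positive blocks. Let $O$ be the set of their origins, and let $T$ be the product of their translation groups. Take $w$ as in Lemma \ref{twoalt}. It commutes with $P_1$, with $C$ and with $\Alt(\Delta)$, where $\Delta$ is the complement of $O$.

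Put $P_1^*=w(P_1\times T)w^{-1}$. This is an $\F_s$-space on which $c\in C$ acts as multiplication by $c$. The group $\langle P_1^*,P_2\rangle$ contains $\langle P_1,P_2\rangle=A_n$. By (b) it also contains $w\langle\Alt(\Delta),T\rangle w^{-1}=wA_nw^{-1}$. So it equals $\tilde G$.

Both $P_1^*C$ and $P_2C$ are conjugate to groups of permutation matrices. They contain no non-trivial scalars, and therefore embed in $G$. Proposition \ref{amalgam} applies.
\end{proof}

\section{Curves with a group of type (C) or (D)}

Here we verify the assumptions of Section \ref{radicals}. If $G$ is not a group $\PSL(2,q')$, then the curve of Proposition \ref{lang} has genus at least two, by Lemma \ref{section} with $H=1$. In that case
\begin{equation}\label{ratio}
h_p(G)\ge\frac{e}{4m+1}.
\end{equation}

\subsection{Groups of type (C)}

Let $r\le8$ and $q\ge8$. The group $\SL(2,q)$ acts on the Hermitian curve, and the quotient by its centre has genus $q(q-1)/2$ for even $q$ and $(q-1)^2/4$ for odd $q$. Hence $h_p(\PSL(2,q))\ge q$.

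Let $r\ge2$, so that \eqref{ratio} is available. We use opposite Borel subgroups, and the roots of level one are the simple roots. For $q\ge8$, assumption (i) is a standard consequence of the commutator relations, see \cite[Lemma 7]{How} and \cite[Section 2.4]{GLS}. Let $\Sigma$ be any set of orbit representatives.

Assume that $F$ is a Frobenius map. The sum $\nu$ of the positive coroots is a cocharacter defined over $\F_q$, and $\alpha(\nu(c))=c^2$ for every simple root $\alpha$. So (ii) holds for $C=\nu(\F_q^*)$, with $e\ge(q-1)/2$ and $m\le48$. By \eqref{ratio}, $h_p(G)\ge(q-1)/386$.

For the Suzuki and Ree groups we have $|\Sigma|\le2$, and the roots in $\Sigma$ give an isomorphism $\bT^F\to(\F_q^*)^\Sigma$. Let $C$ be the preimage of the diagonal. Then $e=q-1$ and $4m+1\le102\sqrt q$.

These estimates, together with \eqref{trivial} for $q<8$, prove the following.

\begin{theorem}\label{thmC}
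Every group $G$ of type {\rm(C)} satisfies
$$h_p(G)\ge\frac{\sqrt q}{200}\ge\frac{q^{r/16}}{200}.$$
If $G$ is not a Suzuki or Ree group, then also $h_p(G)\ge(q-1)/386$.
\end{theorem}

\subsection{Groups of type (D)}

Let $r\ge9$. In this case we use a Singer cycle, so that $e$ grows with the rank while $|\Sigma|$ stays bounded. When $p=2$, we now regard the symplectic groups as groups of type $B_r$, acting on an orthogonal space of dimension $2r+1$.

Let $V$ be the natural module. It is a space over $\F_{q^\epsilon}$, where $\epsilon=2$ in the unitary case and $\epsilon=1$ otherwise. In the linear case write $V=W\oplus V_0$ with $\dim V_0=3$. In the other cases write $V=(W\oplus W')\perp V_0$, where $W$ and $W'$ are totally singular and dual to each other, and $\dim V_0\in\{3,4\}$. Put $j=\dim W$. Then
$$j\ge3,\qquad\epsilon(j-1)\ge r-5.$$
We use the stabilizer of $W$ and the opposite parabolic subgroup given by this decomposition. The quotient $U^+/(\bU^+_2)^F$ is a sum of $\dim V_0$ copies of $W$ as an $\SL(W)$-module.

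In the linear case $U^+$ is abelian and $\bU_2^+=1$. In the orthogonal, symplectic and unitary cases, $(\bU_2^+)^F$ is the additive group of alternating, symmetric and skew-Hermitian $j\times j$ matrices, respectively. Since the form does not vanish on $V_0$, the commutators of $U^+$ include, respectively, all matrices
$$ab^t-ba^t,\qquad ab^t+ba^t,\qquad a\bar b^t-b\bar a^t,$$
with column vectors $a,b$. These generate the group in question, as $p$ is odd in the symplectic case. The same argument applies to $U^-$, so (i) holds.

Identify $W$ with $\F_{q^{\epsilon j}}$, and let $C\le\SL(W)$ consist of the elements of norm one over $\F_{q^\epsilon}$. Let $\chi:C\to k^*$ be the inclusion. Its order is
$$e=\frac{q^{\epsilon j}-1}{q^\epsilon-1}>q^{\epsilon(j-1)}\ge q^{r-5}.$$
In particular the characters $\chi^{q^i}$ with $0\le i<\epsilon j$ are distinct. We regard $\SL(W)$ as a subgroup of the Levi subgroup in $\bG$, and take for $\bT$ an $F$-stable maximal torus of the latter containing $C$.

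The roots of level one restrict to $C$ as the characters $\chi^{q^i}$, each occurring $\dim V_0$ times. If a root restricts to $\psi$, then its image under $F$ restricts to $\psi^q$. So every $F$-orbit contains a root restricting to $\chi$. Thus (ii) holds with $|\Sigma|\le4$, whence $m\le24$. Now \eqref{ratio} gives the next result.

\begin{theorem}\label{thmD}
Every group $G$ of type {\rm(D)} satisfies $h_p(G)\ge q^{r-5}/97$.
\end{theorem}

In particular, every classical simple group of rank at least $18$ breaks the Hurwitz bound in its defining characteristic.

\begin{corollary}\label{main1}
{\rm(i)} For every $M$, all but finitely many non-abelian finite simple groups $G$ act on a curve of genus $g\ge2$ with $|G|>M(g-1)$.

{\rm(ii)} Let $\mathcal F$ be an infinite family of non-abelian finite simple groups. The following are equivalent.
\begin{itemize}
\item For some $\varepsilon>0$, all but finitely many $G\in\mathcal F$ act on a curve of genus $g\ge2$ with $|G|\ge g^{1+\varepsilon}$.
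\item All but finitely many $G\in\mathcal F$ are of Lie type, and their ranks are bounded.
\end{itemize}
\end{corollary}
\begin{proof}
By the classification of finite simple groups, it suffices to consider alternating groups and groups of Lie type. Part (i) follows from Theorem \ref{thmA} with $p=2$ and from Theorems \ref{thmC} and \ref{thmD}.

Put $h(G)=\max_ph_p(G)$. The first condition in (ii) says that $\log h(G)/\log|G|$ has a positive lower limit on $\mathcal F$. For groups of Lie type, $\log|G|$ lies between two positive multiples of $r^2\log q$. By Theorem \ref{upper}, the ratio is therefore $O(1/r)$, and it tends to zero for alternating groups. If $r$ is bounded, then $q\to\infty$, and Theorems \ref{thmC} and \ref{thmD} give a positive lower limit.
\end{proof}

\section{Curves with a group of bounded sectional rank}

The sectional $p$-rank $\rk_p(G)$ of a finite group $G$ is the least $R$ such that every $p$-subgroup of $G$ is generated by $R$ elements. In this section we bound $h_p(G)$ in terms of it.

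Let $\K$ be algebraically closed of characteristic $p$. For a separable extension $L/K$ of degree $e$ between finite extensions of $\K((\pi))$, with different exponent $d$, put
$$\sigma(L/K)=\frac{d-e+1}{e}.$$
This number is non-negative, and it vanishes for tame extensions. Transitivity of the different gives
\begin{equation}\label{tower}
\sigma(L/K)=\sigma(E/K)+\frac{\sigma(L/E)}{[E:K]}\qquad(K\subseteq E\subseteq L).
\end{equation}
If $L/K$ is abelian, then $\sigma(L/K)$ is the average of the Swan conductors $\Sw(\psi)$ of the characters of its group, by the conductor-discriminant formula. By Schmid's formula for conductors in characteristic $p$ \cite{Sch}, a character of order dividing $p^2$ satisfies
\begin{equation}\label{schmid}
\Sw(\psi)\ge p\Sw(\psi^p).
\end{equation}
The next lemma is a uniform finite counterpart of the growth of ramification in $p$-adic Lie extensions, for which see \cite{KM}.

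\begin{lemma}\label{local}
There is an integer $B=B(p,R)$ with the following property. If $L/K$ is Galois with group $I$, where $\rk_p(I)\le R$ and $\sigma(L/K)\le2$, then $B\sigma(L/K)\in\ZZ$.
\end{lemma}
\begin{proof}
In this proof, bounded means bounded in terms of $p$ and $R$. Write $I=U\rtimes M$, with $U$ a $p$-group and $M$ cyclic of order prime to $p$. The centralizer of $U$ in $M$ is central in $I$. By \eqref{tower}, replacing $L$ by its fixed field does not change $\sigma(L/K)$. So we may assume that $M$ acts faithfully on $U$, hence on its Frattini quotient. Then $|M|\le|\GL(R,p)|$. It now suffices to bound $|I|$.

By \cite[Theorem 2.13]{DDMS}, $U$ has a powerful subgroup $U_1$ of bounded index. Let $U_1\ge U_2\ge\cdots$ be its lower $p$-series. By \cite[Proposition 1.16, Theorem 2.7]{DDMS}, we have $[U_i,U_j]\le U_{i+j}$, and taking $p$-th powers maps $U_i/U_{i+1}$ onto $U_{i+1}/U_{i+2}$. So the orders $n_i=|U_i/U_{i+1}|$ are non-increasing and at most $p^R$.

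Let $K_i$ be the fixed field of $U_i$, and put $\delta_i=\sigma(K_{i+1}/K_i)/[K_i:K]$. By \eqref{tower}, $\sum\delta_i\le2$. If $U_i\ne1$, then $K_{i+1}/K_i$ is a non-trivial abelian $p$-extension, and so
$$\delta_i\ge\frac1{2[K_i:K]}.$$

Assume that $i\ge2$ and $n_i=n_{i+1}$. Then $U_i/U_{i+2}$ is abelian, and it is a product of cyclic groups of order $p^2$. The homomorphism $\psi\mapsto\psi^p$ maps its character group onto that of $U_i/U_{i+1}$. Averaging \eqref{schmid} gives $\sigma(K_{i+2}/K_i)\ge p\,\sigma(K_{i+1}/K_i)$. This means $\delta_i+\delta_{i+1}\ge p\delta_i$, whence $\delta_{i+1}\ge\delta_i$.

The indices $i\ge2$ with $U_i\ne1$ form at most $R$ intervals on which $n_i$ is constant. By the above, an interval beginning at $i$ has at most $4[K_i:K]$ elements. Since $[K_2:K]$ is bounded, induction on the intervals shows that $[L:K]$ is bounded.
\end{proof}

\begin{theorem}\label{rank}
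There is a constant $C(p,R)$ such that $|G|\le C(p,R)(g-1)$ whenever a finite group $G$ with $\rk_p(G)\le R$ acts on a curve of genus $g\ge2$ in characteristic $p$.
\end{theorem}
\begin{proof}
Let $g_0$ be the genus of the quotient curve. For a branch point $P$, let $e_P$ and $\sigma_P$ be the invariants of the local extension. The Hurwitz formula reads
$$\mu:=\frac{2g-2}{|G|}=2g_0-2+\sum_P\Bigl(1+\sigma_P-\frac1{e_P}\Bigr).$$
We need a positive lower bound for $\mu$, and may assume $\mu<1/2$. Each summand is at least $\sigma_P+1/2$. So there are at most four branch points, and $\sigma_P\le2$ for each of them. By Lemma \ref{local},
$$\mu=a-\sum_P\frac1{e_P},\qquad a\in B^{-1}\ZZ,\quad0<a<3.$$

Any infinite sequence of numbers of this form has a subsequence along which $a$ and the number of terms are constant and each $e_P$ is non-decreasing. Hence no such sequence is strictly decreasing. The positive numbers of this form therefore have a least element, which depends only on $B$.
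\end{proof}

For simple groups the hypothesis of Theorem \ref{rank} is also necessary.

\begin{theorem}\label{main2}
Fix a prime $p$. On any family of non-abelian finite simple groups, $h_p(G)$ is bounded if and only if $\rk_p(G)$ is bounded.
\end{theorem}
\begin{proof}
One implication is Theorem \ref{rank}. Conversely, assume that $h_p(G)$ is bounded. By Theorems \ref{thmA}, \ref{thmC} and \ref{thmD}, the family contains only finitely many alternating groups and finitely many groups of Lie type in characteristic $p$. By Theorem \ref{thmB}, its other groups of Lie type have bounded rank.

These last groups embed in $\GL(N,\overline{\F}_\ell)$ with $N$ bounded and $\ell\ne p$. A $p$-subgroup of such a group is monomial, so it is generated by at most $N+\log_2N!$ elements. The classification of finite simple groups leaves only finitely many further groups.
\end{proof}

\section{The case $p=5$}

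We close with some numerical values. Take a positive and a negative block of size $s=125$ with only their origin in common. Their translation groups generate $A_{249}$, by (a) of Section \ref{secA}. A generator of $\F_{125}^*$ acts as a product of two cycles of length $124$, so it is even. Proposition \ref{amalgam} with $C=\F_{125}^*$ gives an ordinary curve in characteristic $5$ with
$$|A_{249}|=\frac{15500}{123}\,(g-1)>126\,(g-1).$$
Every group in the table below breaks the Hurwitz bound in characteristic $5$.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Simple group $G$ & $h_5(G)$ exceeds & Ref.\\ \hline
$A_{249}$ & $126$ & \ref{amalgam}\\
$A_n$, $n\ge4\cdot5^8$ & $312$ & \ref{thmA}\\
Classical over any field, $n\ge4\cdot5^8$ & $312$ & \ref{thmB}\\
Lie type, $r\le8$, $q=5^a$ with $a\ge7$ & $202$ & \ref{thmC}\\
Lie type, $r\ge9$, $q=5^a$ with $a\ge2$ & $4027$ & \ref{thmD}\\
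Lie type, $r\ge11$, $q=5$ & $161$ & \ref{thmD}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Abh} S.~S. Abhyankar, Nice equations for nice groups, \emph{Israel J. Math.} 88 (1994), 1--23.

\bibitem{Con} M.~D.~E. Conder, Generators for alternating and symmetric groups, \emph{J. London Math. Soc.} (2) 22 (1980), 75--86.

\bibitem{CKK} G. Cornelissen, F. Kato and A. Kontogeorgis, Discontinuous groups in positive characteristic and automorphisms of Mumford curves, \emph{Math. Ann.} 320 (2001), 55--85.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{FG} S. Fanali and M. Giulietti, Quotient curves of the GK curve, \emph{Adv. Geom.} 12 (2012), 239--268.

\bibitem{Fon} J.-M. Fontaine, Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$, \emph{Invent. Math.} 81 (1985), 515--538.

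\bibitem{GvP} L. Gerritzen and M. van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math. 817, Springer, 1980.

\bibitem{GK} M. Giulietti and G. Korchm\'aros, A new family of maximal curves over a finite field, \emph{Math. Ann.} 343 (2009), 229--245.

\bibitem{GKT} M. Giulietti, G. Korchm\'aros and M. Timpanella, On the Dickson-Guralnick-Zieve curve, \emph{J. Number Theory} 196 (2019), 114--138.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Har} D. Harbater, Formal patching and adding branch points, \emph{Amer. J. Math.} 115 (1993), 487--508.

\bibitem{Henn} H.-W. Henn, Funktionenk\"orper mit gro{\ss}er Automorphismengruppe, \emph{J. Reine Angew. Math.} 302 (1978), 96--115.

\bibitem{HKT} J.~W.~P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic curves over a finite field}, Princeton Univ. Press, 2008.

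\bibitem{How} R.~B. Howlett, On the degrees of Steinberg characters of Chevalley groups, \emph{Math. Z.} 135 (1974), 125--135.

\bibitem{KM} J. Kramer-Miller, The monodromy of unit-root $F$-isocrystals with geometric origin, \emph{Compos. Math.} 158 (2022), 334--365.

\bibitem{LTW} A. Lucchini, M.~C. Tamburini and J.~S. Wilson, Hurwitz groups of large rank, \emph{J. London Math. Soc.} (2) 61 (2000), 81--92.

\bibitem{MW} L. Ma and Y. Wang, Maximal curves of large genus or with many automorphisms, arXiv:2612.22937.

\bibitem{Mum} D. Mumford, An analytic construction of degenerating curves over complete local rings, \emph{Compositio Math.} 24 (1972), 129--174.

\bibitem{Nori} M.~V. Nori, Unramified coverings of the affine line in positive characteristic, in \emph{Algebraic geometry and its applications}, Springer, 1994, 209--212.

\bibitem{Sch} H.~L. Schmid, Zur Arithmetik der zyklischen $p$-K\"orper, \emph{J. Reine Angew. Math.} 176 (1937), 161--167.

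\bibitem{Ste} R. Steinberg, Generators for simple groups, \emph{Canad. J. Math.} 14 (1962), 277--283.

\bibitem{Sti} H. Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I, \emph{Arch. Math.} 24 (1973), 527--544.

\end{thebibliography}

\end{document}
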